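\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Gorenstein Loci of Clans and Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
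We compute the divisor class group and the canonical class at every point of every $(GL_p\times GL_q)$-orbit closure in the flag variety. This determines the Gorenstein and factorial loci of these varieties, and decides which of them are globally Gorenstein or factorial, answering questions of Woo, Wyser and Yong. For Schubert varieties of type $A$, we show that the non-Cartier locus of any Weil divisor is a union of components of the singular locus. This proves the 2006 conjecture of Woo and Yong on the Gorenstein locus. The corresponding statement for clans is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $n=p+q$. A \emph{$(p,q)$-clan} is a partition of $\{1,\dots,n\}$ into \emph{blocks}, each of which is a sign $(i,+)$, a sign $(i,-)$, or an arc $(i,j)$ with $i<j$, such that the number of plus signs minus the number of minus signs is $p-q$. We write clans as strings, so that $1{+}{-}1$ has the blocks $(1,4),(2,+),(3,-)$. Clans index the orbits $Y_\gamma^\circ$ of $K=GL_p\times GL_q$ on the complex flag variety $Fl_n$ \cite{MO}. The orbit closures $Y_\gamma$ are normal and Cohen--Macaulay \cite{Brion}, and we write $\alpha\le\gamma$ if $Y_\alpha\subseteq Y_\gamma$.

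In this paper, we determine where $Y_\gamma$ is Gorenstein and where it is factorial. We also prove the conjecture of Woo and Yong that describes the Gorenstein locus of a Schubert variety in $Fl_n$.

McGovern \cite{McG} classified the smooth $Y_\gamma$. Chen, Fan, Xiong and Yao \cite{CFXY} characterized smoothness at a distinguished fixed point by bumpless pipe dream fragments, and showed that all matrix Schubert varieties occur as slices of the $Y_\gamma$. For finer properties, such as being Gorenstein or factorial, Woo, Wyser and Yong \cite[\S1.1]{WWY} asked (I) which $Y_\gamma$ have the property and (II) where it fails. Woo and Wyser \cite{WW} treated the Gorenstein property for non-crossing clans, where $Y_\gamma$ is a Richardson variety.

Our answer uses two pairings on blocks. Write $[P]$ for $1$ or $0$ according as $P$ is true or false, and set
\[
\begin{array}{cc|c|c}
b&c&h(b,c)&e(b,c)\\\hline
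(i,\epsilon)&(s,\epsilon')&[\epsilon=\epsilon'][s\le i]&[\epsilon\ne\epsilon'][i<s]\\
(i,\epsilon)&(s,t)&[t\le i]&[i<s]\\
(i,j)&(s,\epsilon')&[s\le i]&[j<s]\\
(i,j)&(s,t)&[s\le i][t\le j]+[t\le i]&[i<s][j<t]+[j<s]
\end{array}
\]
Here $b$ and $c$ are arbitrary blocks and may share nodes. A clan in either argument stands for the sum over its blocks. Put
\[
\kappa_\gamma(c)=e(\gamma,c)-e(c,\gamma).
\]
Given $\alpha\le\gamma$, call a block $b$ \emph{tight} if $h(b,\alpha)=h(b,\gamma)$.

By Wyser \cite{Wyser}, the order on clans is generated by the following moves, applied to nodes that need not be adjacent:
\begin{equation}\label{eq:moves}
\begin{gathered}
{\pm}{\mp}\to11,\qquad 11{\pm}\to1{\pm}1,\qquad {\pm}11\to1{\pm}1,\\
1122\to1212,\qquad 1122\to1{\pm}{\mp}1,\qquad 1212\to1221.
\end{gathered}
\end{equation}
Thus, if $\gamma$ covers $\delta$, exactly two blocks of $\delta$ are not blocks of $\gamma$. Let $u_\delta$ be the one that ends further to the right. Let $\cB(\alpha,\gamma)$ be the list consisting of the blocks of $\gamma$ and one block $u_\delta$ for each $\delta\ge\alpha$ covered by $\gamma$.

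\begin{Thm}\label{th:local}
Let $\alpha\le\gamma$, $x\in Y_\alpha^\circ$ and $\cB=\cB(\alpha,\gamma)$. Let $\Lambda\subseteq\ZZ^{\cB}$ be spanned by the functions $h(b,-)$ with $b$ tight. Then
\[
\Cl(\cO_{Y_\gamma,x})\cong\ZZ^{\cB}/\Lambda .
\]
This group is free, and the canonical class corresponds to $\kappa_\gamma$. In particular, $Y_\gamma$ is Gorenstein at $x$ if and only if $\kappa_\gamma\in\QQ\Lambda$, and it is factorial at $x$ if and only if $\Lambda$ has rank $|\cB|$.
\end{Thm}

For example, let $\gamma=1{+}{-}1$ and $\alpha={+}{+}{-}{-}$. Then $\cB$ consists of $(1,4)$, $(2,+)$, $(3,-)$, $(2,4)$, $(4,-)$, and $\Lambda$ is defined by the equation $\varphi(2,4)=\varphi(2,+)+\varphi(4,-)$. For $\varphi=\kappa_\gamma$ it reads $0=-1+1$. So $Y_\gamma$ is Gorenstein along $Y^\circ_\alpha$, with local class group $\ZZ$.

The global answer is simpler. Call $i$ a \emph{cut} of $\gamma$ if no arc $(s,t)$ of $\gamma$ has $s\le i<t$. The cuts divide $\{1,\dots,n\}$ into \emph{segments}. Let $\cB(\gamma)$ consist of the blocks of $\gamma$ and the $u_\delta$ for all $\delta$ covered by $\gamma$.

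\begin{Thm}\label{th:global}
The variety $Y_\gamma$ is Gorenstein if and only if there are rational numbers $\lambda_1,\dots,\lambda_n$, and a rational number $\mu_I$ for each segment $I$, such that
\begin{equation}\label{eq:system}
\kappa_\gamma(s,t)=\lambda_s+\lambda_t,\qquad \kappa_\gamma(i,\pm)=\lambda_i\pm\mu_I\quad(i\in I)
\end{equation}
for all arcs $(s,t)$ and all signs $(i,\pm)$ in $\cB(\gamma)$. It is locally factorial if and only if the linear forms on the right of these equations are linearly independent.
\end{Thm}

For $\gamma=1{+}{+}{-}1$, the system contains $\lambda_2+\mu=-1$, $\lambda_5-\mu=2$ and $\lambda_2+\lambda_5=0$, so it has no solution. For $\gamma=1{+}{+}{-}{-}1$, it is solved by $\lambda=(-1,-1,-1,1,1,1)$ and $\mu=-1$. These two cases agree with \cite[\S3.3]{WW}, and show that pattern avoidance cannot characterize the Gorenstein clans.

We turn to Schubert varieties $X_w\subseteq Fl_n$. Woo and Yong \cite{WY06} classified the Gorenstein ones, and Bousquet-M\'elou and Butler \cite{BMB} classified the locally factorial ones. Woo and Yong conjectured that the non-Gorenstein locus of $X_w$ is the union of those components of the singular locus along which $X_w$ is generically not Gorenstein \cite{WY06}; see also \cite[\S6]{WY08}. Perrin \cite{Perrin} proved this for minuscule Schubert varieties. To our knowledge it has remained open for $Fl_n$. We prove a statement about all divisors. Let $\Sigma_{a,b}$ be the variety of $a\times b$ matrices of rank at most one.

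\begin{Thm}\label{th:schubert}
Let $D$ be a Weil divisor on a Schubert variety $X_w\subseteq Fl_n$. Each irreducible component of the non-Cartier locus of $D$ is an irreducible component of the singular locus of $X_w$, with transversal slice $\Sigma_{a,b}$ for some $a,b\ge2$. Consequently:
\begin{enumerate}
\item the non-Gorenstein locus is the union of the components of the singular locus with slice $\Sigma_{a,b}$ and $a\ne b$, so the Woo--Yong conjecture holds;
\item the non-factorial locus is the union of all components of the singular locus with a slice of the form $\Sigma_{a,b}$.
\end{enumerate}
\end{Thm}

The components of the singular locus and their slices are known explicitly \cite{BW,Cortez,KLR,Manivel}, so this describes both loci completely. Our proof does not use that classification.

One might hope to read off the Gorenstein locus of $Y_\gamma$ from its generic singularities in the same way. This is not possible.

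\begin{Thm}\label{th:counter}
Let $\gamma=12324{+}341$ and $\alpha=122134{+}43$. Then $Y_\alpha$ is an irreducible component of the non-Gorenstein locus of $Y_\gamma$, but $Y_\gamma$ is generically Gorenstein along each component of its singular locus that contains $Y_\alpha$.
\end{Thm}

Section \ref{sec:prelim} collects the facts we need about orbits and divisors. In Section \ref{sec:bundles}, we show that equivariant line bundles near an orbit are generated by determinants of tautological bundles. Theorems \ref{th:local} and \ref{th:global} are proved in Section \ref{sec:proofs}. Section \ref{sec:schubert} is independent of Sections \ref{sec:bundles} and \ref{sec:proofs}, and proves Theorems \ref{th:schubert} and \ref{th:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbits}
Write $V=\CC^n=V^+\oplus V^-$, and let $\theta$ act by $\pm1$ on $V^\pm$. A flag $E_\bullet$ lies in $Y^\circ_\gamma$ if and only if there is a decomposition $V=\bigoplus_{c\in\gamma}V_c$, compatible with $\theta$ and with all the $E_i$, of the following form \cite{MO,Yamamoto}.
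\begin{itemize}
\item If $c=(s,\epsilon)$, then $V_c\subseteq V^\epsilon$ is a line contained in $E_s$ but not in $E_{s-1}$.
\item If $c=(s,t)$, then $V_c$ has a basis $v,\theta v$, and $E_i\cap V_c$ is $0$, $\CC v$ or $V_c$ for $i<s$, $s\le i<t$ or $t\le i$, respectively.
\end{itemize}
The stabilizer of $E_\bullet$ in $K$ is the semidirect product of a unipotent group and the torus $T_\gamma$ that scales the summands $V_c$. Define
\[
H_{(i,\pm)}=E_i\cap V^\pm,\qquad H_{(i,j)}=E_i\cap\theta E_j .
\]
We also put $H_{(i,i)}=H_{(i,+)}\oplus H_{(i,-)}$, and $H_{(0,\cdot)}=0$. Note that $H_{(n,\pm)}=V^\pm$ and $H_{(i,n)}=E_i$. The space $H_b$ is the direct sum of its intersections with the $V_c$, and $\dim H_b\cap V_c=h(b,c)$.

The normal space to $Y_\gamma^\circ$ in $Fl_n$ is $\mathfrak{gl}(V)/(\mathfrak k+\mathfrak b)$, where $\mathfrak b$ stabilizes $E_\bullet$. The part of $\mathfrak k\cap\mathfrak b$ in $\Hom(V_b,V_c)$ is $H_b\cap V_c$. Counting dimensions, we find:
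\begin{equation}\label{eq:normal}
\text{the image of $\Hom(V_b,V_c)$ in the normal space has dimension $e(b,c)$.}
\end{equation}

Let $\pi_k$ be the $\PP^1$-bundle that forgets $E_k$. We use the following results.
\begin{enumerate}
\item[(P1)] $\alpha\le\gamma$ if and only if $h(b,\alpha)\ge h(b,\gamma)$ for all $b$, and this order is generated by \eqref{eq:moves} \cite[Theorems 1.2 and 2.8]{Wyser}.
\item[(P2)] $Y_\gamma$ is normal and has rational singularities \cite{Brion}.
\item[(P3)] In each fiber of $\pi_k$, all but at most two points lie in a single orbit. There are two exceptional points exactly when the clan $\alpha_0$ of that orbit contains the arc $(k,k+1)$. They lie in the orbits of the clans $\alpha_+$ and $\alpha_-$ obtained by replacing this arc with ${+}{-}$ and ${-}{+}$. If $\gamma$ has an arc, there are $k$ and $\gamma'<\gamma$ such that $Y_\gamma=\pi_k^{-1}\pi_k(Y_{\gamma'})$ and $\pi_k$ is birational on $Y_{\gamma'}$ \cite{RS,Yamamoto}.
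\item[(P4)] $Y_\gamma$ is regular in codimension two. Indeed, it is smoothly equivalent to an open subset of an orbit closure for a Dynkin quiver \cite{KR}, and Zwara \cite{Zwara} proved this property for all such orbit closures.
\end{enumerate}
In the situation of (P3), the table gives
\begin{equation}\label{eq:jump}
h(b,\alpha_\epsilon)-h(b,\alpha_0)=[b=(k,\epsilon)].
\end{equation}

\subsection{Tautological bundles}
Let $\cU$ be a nonempty $K$-stable open subset of $Y_\gamma$. If $\dim H_b$ is constant on $\cU$, then $H_b$ is an equivariant vector bundle. Let $\Lambda(\cU)\subseteq\Pic^K(\cU)$ be the subgroup generated by the determinants of these bundles. It contains $\det E_i$ and $\det V^\pm$.

The smallest $K$-stable open neighborhood of $Y_\alpha^\circ$ in $Y_\gamma$ is
\[
\Omega_{\alpha,\gamma}=\bigcup_{\alpha\le\beta\le\gamma}Y^\circ_\beta .
\]
By semicontinuity, $H_b$ has constant rank on it if and only if $b$ is tight.

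\begin{Lemma}\label{lem:closure}
\begin{enumerate}
\item Suppose that $H_{b_1},\dots,H_{b_r}$ have constant rank on $\cU$. Let $\psi\colon\bigoplus H_{b_i}\to V^\epsilon$ be the sum of the projections. If $\psi$ has constant rank, then $\det(\operatorname{im}\psi)\in\Lambda(\cU)$.
\item The duality $E_i\mapsto E_{n-i}^\perp$, which reverses clans, preserves the groups $\Lambda(\cU)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A flag defines a representation
\[
R=\bigl(E_1\to\dots\to E_{n-1}\to V^\pm\bigr)
\]
of a quiver of type $D_{n+1}$, where the last two maps are the projections. Each block $b$ defines an indecomposable representation $R_b$ in the same way, with $\Hom(R_b,R)=H_b$. By Gabriel's theorem \cite{Gabriel} there are $n(n+1)$ indecomposables. Those other than the $R_b$ are the $\binom n2$ interval modules supported on the long arm, and they admit no nonzero map to $R$. Hence $\Hom(C,R)$ is a direct sum of spaces $H_b$, for any fixed representation $C$.

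Now $\ker\psi=\Hom(C,R)$, where $C$ is the cokernel of a map $R_{(n,\epsilon)}\to\bigoplus R_{b_i}$. Since this direct sum has constant rank, so does each summand, by semicontinuity. Thus $\det\ker\psi\in\Lambda(\cU)$, which proves (1).

(2) The spaces $H_b$ of the dual flag are the annihilators of the spaces $E_i+V^\pm$ and $E_i+\theta E_j$. The ranks and determinants of these sums are expressed through those of $E_i$, $E_j$, $V^\pm$ and the corresponding intersections.
\end{proof}

\subsection{Descent}
The following lemma is standard.

\begin{Lemma}\label{lem:descent}
Let $f\colon P\to S$ be a projective morphism with $f_*\cO_P=\cO_S$ and $R^1f_*\cO_P=0$. Suppose that the reduced fiber over $s$ is a projective space, possibly a point. A line bundle of degree zero on this fiber is trivial over a neighborhood of $s$.
\end{Lemma}

\begin{proof}
By the exponential sequence, the analytic stalk $(R^1f_*\cO^*)_s$ embeds in $H^2(f^{-1}(s),\ZZ)$. So the bundle $\cM$ is trivial over an analytic neighborhood of $s$. Thus $f_*\cM$ is invertible at $s$, and $f^*f_*\cM\to\cM$ is an isomorphism along the fiber. By GAGA, both statements hold algebraically.
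\end{proof}

Recall that the two hypotheses on $f_*$ hold for any projective birational morphism between varieties with rational singularities.

\section{Line bundles on orbit closures}\label{sec:bundles}

\subsection{Weights and the canonical class}
Let $\cL$ be an equivariant line bundle defined along $Y_\beta^\circ$, and let $c\in\beta$. Write $\wt_{\beta,c}(\cL)$ for the weight, on the fiber of $\cL$, of the group $\CC^*$ that scales $V_c$. For example, $\wt_{\beta,c}(\det H_b)=h(b,c)$.

A move $\beta\to\beta'$ in \eqref{eq:moves} is realized by a curve of flags that change only inside the sum of the two spaces $V_c$ involved. This curve is fixed pointwise by the groups scaling the other summands. Hence, whenever $\cL$ is defined along both orbits,
\begin{equation}\label{eq:constant}
\wt_{\beta,c}(\cL)=\wt_{\beta',c}(\cL)\qquad\text{for }c\in\beta\cap\beta'.
\end{equation}

Let $\cU\subseteq Y_\gamma$ be nonempty, open and $K$-stable. Let $\cU_1$ be the union of its orbits of codimension at most one, which is smooth by (P2). Let $\cB$ consist of the blocks of $\gamma$ and the $u_\delta$ for the divisors $Y_\delta$ that meet $\cU$. The weights $\wt_{\gamma,c}$ and $\wt_{\delta,u_\delta}$ define a homomorphism
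\[
\wt\colon\Pic^K(\cU_1)\longrightarrow\ZZ^{\cB}.
\]

\begin{Lemma}\label{lem:weights}
The map $\wt$ is an isomorphism. It sends $\omega_{\cU_1}\otimes\omega_{Fl_n}^{-1}$ to $\kappa_\gamma$.
\end{Lemma}

\begin{proof}
Let $u=u_\delta$, and let $u'$ be the other block of $\delta\setminus\gamma$. The groups scaling the remaining summands fix a curve that meets $Y^\circ_\delta$ and $Y_\gamma^\circ$. Since $\cU_1$ is smooth, they act trivially on the normal line of $Y_\delta$ in $Y_\gamma$. We have $e(u,u')=0$, so by \eqref{eq:normal} this line comes from $\Hom(V_{u'},V_u)$. Therefore $\wt(\cO(Y_\delta))$ is the basis vector indexed by $u_\delta$.

A bundle whose weights at the blocks of $\gamma$ vanish has a nonzero invariant section on the open orbit. So it is $\cO(\sum a_\delta Y_\delta)$ for some integers $a_\delta$. Moreover, the bundles $E_i/E_{i-1}$ realize all characters of $T_\gamma$. This proves the first assertion.

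The bundle $\omega_{\cU_1}\otimes\omega_{Fl_n}^{-1}$ is the determinant of the normal bundle of $\cU_1$. By \eqref{eq:normal}, its weight at $c\in\gamma$ is $\kappa_\gamma(c)$, and its weight at $u$ is $e(\delta,u)-e(u,\delta)-1$. The latter equals $\kappa_\gamma(u)$ provided that
\[
e(u',u)-1=\sum_{c\in\gamma\setminus\delta}\bigl(e(c,u)-e(u,c)\bigr).
\]
Both sides equal $1$ for the moves starting from $1122$, and both equal $0$ for the other moves.
\end{proof}

\subsection{A line meeting three orbits}
Fix $\alpha_0\le\gamma$ containing the arc $(k,k+1)$, and define $\alpha_\pm$ as in (P3). Put
\[
\Omega_0=\Omega_{\alpha_0,\gamma},\qquad\Omega_\pm=\Omega_{\alpha_\pm,\gamma},\qquad\cU=\Omega_+\cup\Omega_-.
\]
In this subsection, tightness refers to the pair $\alpha_0\le\gamma$. By \eqref{eq:jump}, $H_b$ has constant rank on $\cU$ for every tight $b\ne(k,\pm)$. The next lemma was suggested by the almost split sequences of Auslander--Reiten theory, but its proof is elementary.

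\begin{Lemma}\label{lem:dichotomy}
If $(k,+)$ is tight, then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some $\beta\in[\alpha_0,\gamma]$ is obtained from $\alpha_+$ by a move that does not involve the block $(k,+)$.
\item[(b)] The bundle $H_{(k,+)}|_{\Omega_0}$ extends to a vector bundle $U$ on $\cU$ such that $\det U\in\Lambda(\cU)$, and $\det U$ has weight zero at $(k,+)\in\alpha_+$ and at $(k,-)\in\alpha_-$.
\end{enumerate}
The same holds with the signs interchanged.
\end{Lemma}

\begin{proof}
Let $r=h((k,+),\gamma)$. There are exactly $r$ blocks $c\in\alpha_0$ with $h((k,+),c)=1$. Each is an arc $(s,t)$ or a sign $(t,+)$ with $t<k$; in the second case put $s=t$. Let $\beta_c$ be obtained from $\alpha_+$ by applying the move $11{-}\to1{-}1$ or ${+}{-}\to11$ to $c$ and $(k+1,-)$. From the table, $h(b,\alpha_+)-h(b,\beta_c)$ equals $1$ for the blocks
\begin{equation}\label{eq:list}
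b=(l,+)\ \text{ with }t\le l\le k,\qquad b=(i,j)\ \text{ with }s\le i,\ t\le j\le k,
\end{equation}
and equals $0$ for all other $b$. In particular $\beta_c\ge\alpha_0$, by \eqref{eq:jump}. If, for some $c$, the only tight block in \eqref{eq:list} is $(k,+)$, then $\beta_c\le\gamma$ and (a) holds.

Otherwise choose, for each $c$, a tight block $b_c\ne(k,+)$ in \eqref{eq:list}. Consider the projection $\psi\colon\bigoplus_cH_{b_c}\to V^+$ over $\cU$. Its image lies in $H_{(k,+)}$, because $v+\theta v\in E_j$ for $v\in H_{(i,j)}$. So $\psi$ has rank at most $r$ on the open orbit, and hence everywhere. At points of $Y^\circ_{\alpha_\pm}$ its image contains the $r$ lines $V_c\cap V^+$. Thus $\psi$ has constant rank $r$ on $\cU$, and at these points its image is the sum of these lines. By Lemma \ref{lem:closure}(1), $U=\operatorname{im}\psi$ satisfies (b).
\end{proof}

\begin{Prop}\label{prop:three}
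If $\Pic^K(\Omega_0)=\Lambda(\Omega_0)$, then $\Pic^K(\cU)=\Lambda(\cU)$.
\end{Prop}

\begin{proof}
Let $\cL\in\Pic^K(\cU)$. After multiplying by an element of $\Lambda(\cU)$, we have
\[
\cL|_{\Omega_0}\cong(\det H_{(k,+)})^{m_+}\otimes(\det H_{(k,-)})^{m_-},
\]
where $m_\epsilon=0$ if $(k,\epsilon)$ is not tight. Let $x_\epsilon$ be the weight of $\cL$ at $(k,\epsilon)\in\alpha_\epsilon$. The torus $T_{\alpha_0}$ fixes a fiber of $\pi_k$ pointwise, and $\cL$ has weight zero at $(k,k+1)\in\alpha_0$. So the weight at $(k+1,-\epsilon)\in\alpha_\epsilon$ is $-x_\epsilon$.

\emph{Step 1. We may assume $m_\epsilon=x_\epsilon=0$ whenever $(k,\epsilon)$ is tight.} Take $\epsilon=+$, and record the vector $(m_+,x_+,m_-,x_-)$. Lemma \ref{lem:dichotomy} and \eqref{eq:constant} give the alternative
\begin{center}
$x_+=m_+$,\quad or\quad some element of $\Lambda(\cU)$ has vector $(1,0,0,0)$.
\end{center}

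Next, apply Lemma \ref{lem:dichotomy} to the dual flag and its space $(E_k+V^+)^\perp$. The block $(k+1,-)\in\alpha_+$ now plays the role of $(k,+)$. In case (a), this block belongs to a clan in $[\alpha_0,\gamma]$, where $\cL$ has weight zero on it, so $x_+=0$. In case (b), the bundle $(E_k+V^+)^\perp$ extends to a bundle $U'$ whose determinant lies in $\Lambda(\cU)$ and has weight zero at $(k+1,\mp)\in\alpha_\pm$. Then
\[
\det E_k\otimes(\det U')^{-1}\otimes(\det V^-)^{-1}
\]
restricts to $\det H_{(k,+)}$ on $\Omega_0$. It has weight $-1$ at $(k+1,-)\in\alpha_+$ and weight $0$ at $(k+1,+)\in\alpha_-$. This gives a second alternative:
\begin{center}
$x_+=0$,\quad or\quad some element of $\Lambda(\cU)$ has vector $(1,1,0,0)$.
\end{center}
In each of the four combinations we can make $m_+=x_+=0$ without changing $m_-$ or $x_-$. The case $\epsilon=-$ is symmetric.

\emph{Step 2. The bundle $\cL$ is now trivial.} It has a nowhere vanishing invariant section $\sigma$ on $\Omega_0$. By symmetry, it suffices to show that $\sigma$ has no zeros or poles on $\Omega_+$.

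Suppose first that $(k,+)$ is not tight. Any $\delta$ with $\delta\ge\alpha_+$ and $\delta\not\ge\alpha_0$ satisfies
\[
h((k,+),\delta)=h((k,+),\alpha_+)\ge h((k,+),\gamma)+2 .
\]
A single move changes $h((k,+),-)$ by at most one. So $\Omega_+\setminus\Omega_0$ contains no divisor, and we are done by normality.

Suppose that $(k,+)$ is tight. At a point $z\in Y^\circ_{\alpha_+}$, all weights of $\cL$ vanish, by Step 1 and \eqref{eq:constant}. A basis adapted to $z$ and to the $V_c$ gives an affine chart of $Fl_n$, centered at $z$, on which $T_{\alpha_+}$ acts linearly. Let $S$ be a $T_{\alpha_+}$-stable linear complement to the tangent space of the orbit, and put $X=S\cap Y_\gamma$.

If $e(b,c)>0$, the midpoint of $c$ is larger than that of $b$. By \eqref{eq:normal}, the cocharacter that acts on each $V_c$ with weight twice the midpoint of $c$ contracts $S$ to $z$. Hence $K\times X\to\Omega_+$ is smooth and surjective, and $X$ is normal and irreducible. Also $\cL|_X$ is equivariantly trivial. So $\sigma|_X$ is an invariant rational function, which is a unit on $X\cap\Omega_0$.

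Now modify the cocharacter by giving both $(k,+)$ and $(k+1,-)$ the weight $2k+1$. It fixes one line $\ell\subseteq S$, namely the part of the $\pi_k$-fiber through $z$ that lies in the chart, and it contracts $S$ onto $\ell$. The punctured line $\ell\setminus\{z\}$ is a single $T_{\alpha_+}$-orbit and lies in $Y^\circ_{\alpha_0}$. A general point of $X$ flows to it, so the invariant function $\sigma|_X$ is a nonzero constant. Thus $\sigma$ has no zeros or poles on $\Omega_+$.
\end{proof}

\subsection{Generation by tight blocks}

\begin{Prop}\label{prop:generation}
For all $\alpha\le\gamma$, we have $\Pic^K(\Omega_{\alpha,\gamma})=\Lambda(\Omega_{\alpha,\gamma})$.
\end{Prop}

\begin{proof}
We use induction on $\dim Y_\gamma$. If $\gamma$ has no arcs, then $\Omega_{\alpha,\gamma}$ is a single orbit, and the bundles $E_i/E_{i-1}$ generate. Otherwise take $k$ and $\gamma'$ as in (P3), and let $x\in Y_\alpha^\circ$. Put
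\begin{gather*}
\pi=\pi_k,\qquad\bar x=\pi(x),\qquad\bar\Omega=\pi(\Omega_{\alpha,\gamma}),\\
\cU=Y_{\gamma'}\cap\pi^{-1}(\bar\Omega),\qquad\Phi=Y_{\gamma'}\cap\pi^{-1}(\bar x).
\end{gather*}
The variety $\bar\Omega$ is normal, and $\cU\to\bar\Omega$ is projective and birational. So $\Phi$ is connected: it is a point or the whole fiber. Every orbit in $\bar\Omega$ has $\bar x$ in its closure.

Let $W=E_{k+1}/E_{k-1}$ and $L=E_k/E_{k-1}$. Then $\Omega_{\alpha,\gamma}$ is open in the $\PP^1$-bundle $\PP(W)$ over $\bar\Omega$. An equivariant line bundle on it is therefore the restriction of $\pi^*\cF\otimes L^m$, for an equivariant reflexive sheaf $\cF$ of rank one on $\bar\Omega$. By flatness, $\cF$ is invertible at $\bar x$, and hence everywhere. Let $\bar\Lambda\subseteq\Pic^K(\bar\Omega)$ be generated by the $\det H_b$ such that $b$ does not involve $k$ and $H_b$ has constant rank on $\bar\Omega$. These blocks are tight, so it suffices to show that $\cF\in\bar\Lambda$. Pullback to $\cU$ is injective on $\Pic^K$, and we view $\bar\Lambda$ inside $\Pic^K(\cU)$.

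If $\Phi$ meets at most two orbits, then $\cU=\Omega_{\alpha',\gamma'}$ for the smaller of them, $\alpha'$. If it meets three, we are in the setting of Proposition \ref{prop:three}, with $\gamma'$ in place of $\gamma$. In either case, induction gives $\pi^*\cF\in\Lambda(\cU)$. We claim:
\begin{enumerate}
\item[(i)] if $\Phi$ is a point, then $L\in\bar\Lambda$;
\item[(ii)] $\Lambda(\cU)\subseteq\bar\Lambda+\ZZ L$.
\end{enumerate}
These claims finish the proof. Indeed, if $\Phi$ is a line, then $\pi^*\cF$ and $\bar\Lambda$ have degree zero on it, while $L$ has degree $-1$.

For a block $b$ involving $k$, let $b^\pm$ be obtained by replacing $k$ with $k\pm1$. There is a natural map $\phi\colon H_{b^+}\to W$ with kernel $H_{b^-}$, and $H_b=\phi^{-1}(L)$. If $H_b$ has constant rank $d$ on $\cU$, the dimensions $d^\pm=\dim H_{b^\pm}$ satisfy
\[
d-1\le d^-\le d\le d^+\le d+1 ,
\]
and both are maximal at $\bar x$.

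For (i), a general point of the fiber $\pi^{-1}(\bar x)$ is not in $Y_{\gamma'}$. By (P1), there is a block $b_0$ for which $\dim H_{b_0}$ is less than $h(b_0,\gamma')$ at that point. At $\Phi$ it is at least $h(b_0,\gamma')$. Thus $b_0$ involves $k$, and at $\bar x$ the map $\phi$ has rank one with image $\Phi$. It follows that $H_{b_0}$ has constant rank $d$ on $\cU$, and that $(d^-,d^+)=(d-1,d)$ at $\bar x$. These values are the smallest possible, so $d^\pm$ are constant. Hence $H_{b_0}=H_{b_0^+}$ and $L\cong H_{b_0^+}/H_{b_0^-}$. This proves (i), and shows that $\det H_{b_0}\in\bar\Lambda$.

For (ii), let $b$ involve $k$, and let $H_b$ have constant rank $d$ on $\cU$. If $d^-$ is constant, then $H_b/H_{b^-}$ is $0$ or $L$. If $d^+$ is constant, then $H_{b^+}/H_b$ is $0$ or $W/L$. In both cases $\det H_b\in\bar\Lambda+\ZZ L$.

If neither is constant, then $(d^-,d^+)=(d,d+1)$ at $\bar x$. So $\phi$ has rank one there, and $\dim H_b$ jumps to $d+1$ at exactly one point $y$ of the fiber. As $y\notin\Phi$, the set $\Phi$ is a point, and $\Phi$ and $y$ are the two exceptional points in (P3). By symmetry, assume that they lie in the orbits of $\alpha_+$ and $\alpha_-$, respectively. By \eqref{eq:jump}, we get $b=(k,-)$ and $b_0=(k,+)$. So $H_{(k,k)}=E_k\cap\theta E_k$ has constant rank $r$, say. We always have
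\[
H_{(k,k)}\cap E_{k-1}\subseteq H_{(k-1,k+1)},
\]
and the left side has dimension at least $r-1$. At $\Phi$ the right side has dimension $r-1$. By semicontinuity, both sides have constant rank $r-1$ on $\cU$, and $H_{(k,k)}/H_{(k-1,k+1)}\cong L$. Since $\det H_{(k,+)}\in\bar\Lambda$, claim (ii) follows.
\end{proof}

\section{Proofs of Theorems \ref{th:local} and \ref{th:global}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:local}}
Let $\cU=\Omega_{\alpha,\gamma}$. As $K$ is connected and $\Pic(K)=0$, every line bundle on $\cU_1$ can be linearized \cite{KKLV}. So
\[
\Pic^K(\cU_1)\longrightarrow\Cl(\cO_{Y_\gamma,x})
\]
is surjective. An equivariant reflexive sheaf that is invertible at $x$ is invertible on all of $\cU$, so the kernel is $\Pic^K(\cU)$. Lemma \ref{lem:weights} and Proposition \ref{prop:generation} identify the quotient with $\ZZ^{\cB}/\Lambda$. Since $\omega_{Fl_n}$ is a product of powers of the $\det E_i$, they identify the canonical class with $\kappa_\gamma$.

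We show that the local class groups are torsion-free, again by induction on $\dim Y_\gamma$. Closed orbits are smooth. In general, keep the notation of the proof of Proposition \ref{prop:generation}. The class group of $Y_\gamma$ at $x$ equals that of $\bar\Omega$ at $\bar x$. Let $\cF$ be a reflexive sheaf of rank one on $\bar\Omega$ whose $m$-th reflexive power is trivial near $\bar x$, with $m\geq 1$.

By (P4), the singular locus of $\bar\Omega$ has codimension at least three, so its preimage in $Y_{\gamma'}$ has codimension at least two. Pull $\cF$ back from the smooth locus, and extend it to a reflexive sheaf $\mathcal G$. The $m$-th reflexive power of $\mathcal G$ is trivial near $\Phi$. By induction $\mathcal G$ is invertible near $\Phi$, and it has degree zero on $\Phi$. By (P2) and Lemma \ref{lem:descent}, it is trivial over a neighborhood of $\bar x$. Hence $\cF$ is trivial near $\bar x$.

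The last assertions follow because a normal Cohen--Macaulay local ring is Gorenstein exactly when its canonical class vanishes.\qed

\subsection{Proof of Theorem \ref{th:global}}
If $i$ is a cut of $\gamma$, then $E_i$ is $\theta$-stable on $Y_\gamma$, so $H_{(i,\pm)}$ are vector bundles.

\begin{Prop}\label{prop:pic}
The group $\Pic^K(Y_\gamma)$ is generated by the $\det E_i$, together with the $\det H_{(i,\pm)}$ for the cuts $i$ of $\gamma$.
\end{Prop}

\begin{proof}
This is clear for closed orbits. Otherwise take $k$ and $\gamma'$ as in (P3). The clans $\gamma$ and $\gamma'$ have the same cuts away from $k$. Let $\bar\Lambda$ be spanned by the proposed generators with $i\ne k$. As before, it suffices to show that each equivariant line bundle $\cF$ on $\pi_k(Y_\gamma)$ lies in $\bar\Lambda$, and we may check this after pulling back to $Y_{\gamma'}$.

The nodes $k$ and $k+1$ lie in different blocks of $\gamma'$. We obtain closed orbits in $Y_{\gamma'}$ by replacing each arc with ${+}{-}$ or ${-}{+}$. A closed orbit with equal signs at $k$ and $k+1$ is a union of fibers of $\pi_k$.

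Suppose that $k$ is not a cut of $\gamma'$. By induction, $\pi_k^*\cF\equiv(\det E_k)^m$ modulo $\bar\Lambda$. If $k$ or $k+1$ lies on an arc, a closed orbit of the kind just described exists in $Y_{\gamma'}$. If both are signs, they are opposite and lie under an arc, and we first reverse the move $1122\to1{\pm}{\mp}1$. So $Y_{\gamma'}$ contains a fiber of $\pi_k$, and taking degrees gives $m=0$.

Suppose that $k$ is a cut of $\gamma'$. Modulo $\bar\Lambda$, we have
\[
\pi_k^*\cF\equiv(\det H_{(k,+)})^{m_+}\otimes(\det H_{(k,-)})^{m_-}.
\]
Fix a sign $\epsilon$. If node $k$ of $\gamma'$ is the sign $-\epsilon$, then $k-1$ is a cut or is zero, and $H_{(k,\epsilon)}=H_{(k-1,\epsilon)}$. If node $k+1$ is the sign $-\epsilon$, then $k+1$ is a cut and $H_{(k,\epsilon)}=H_{(k+1,\epsilon)}$. In both cases $\det H_{(k,\epsilon)}\in\bar\Lambda$. Otherwise $Y_{\gamma'}$ contains a closed orbit with the sign $\epsilon$ at both nodes. On a fiber in this orbit, $\det H_{(k,\epsilon)}$ has degree $-1$ and $\det H_{(k,-\epsilon)}$ has degree $0$. So $m_\epsilon=0$.
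\end{proof}

Now apply Lemma \ref{lem:weights} with $\cU=Y_\gamma$. Each block in $\cB(\gamma)$ lies within one segment. By Proposition \ref{prop:pic}, the rational span of $\wt(\Pic^K(Y_\gamma))$ consists exactly of the functions on $\cB(\gamma)$ given by the right sides of \eqref{eq:system}. Thus \eqref{eq:system} is solvable if and only if the canonical class is $\QQ$-Cartier. Likewise, the linear forms are independent if and only if every divisor is $\QQ$-Cartier. By Theorem \ref{th:local}, every $\QQ$-Cartier divisor is Cartier.\qed

\section{Generic points of non-Gorenstein loci}\label{sec:schubert}

\subsection{Kazhdan--Lusztig varieties}
Let $B$, $B^-$ and $T$ be the groups of upper triangular, lower triangular and diagonal matrices, and let $X_w=\overline{B^-wB/B}$. We identify the cell $BvB/B$ with the space of matrices $Z$ that have a $1$ in each position $(v(j),j)$, and zeros below and to the right of each of these $1$'s. A free entry $Z_{ij}$ has $T$-weight $\varepsilon_i-\varepsilon_{v(j)}$. These weights are distinct positive roots, so a cocharacter contracts the cell to its origin $0$.

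For $v\ge w$, the slice $\cN_{v,w}=X_w\cap BvB/B$ is defined, as a set, by upper bounds on the ranks of the northwest submatrices of $Z$. A neighborhood of $vB$ in $X_w$ is the product of $\cN_{v,w}$ and a subgroup of $B^-$ isomorphic to an affine space \cite[Lemma A.4]{KL}. In particular, $\cN_{v,w}$ is irreducible and normal, with rational singularities \cite{BK}.

We will use two facts about roots of type $A$. First, linearly independent roots span a saturated sublattice of the root lattice, since they are the edges of a forest. Second, let $\beta\ne\beta'$ be positive roots and let $d,d'$ be positive integers. Then
\begin{equation}\label{eq:roots}
d\beta-d'\beta'\text{ is a root}\quad\Longrightarrow\quad d=d'=1\text{ and }(\beta,\beta')=1 .
\end{equation}
This follows from $d^2+d'^2-dd'(\beta,\beta')=1$ and $(\beta,\beta')\le1$.

\begin{Prop}\label{prop:segre}
Suppose that $X=\cN_{v,w}$ has a $T$-stable Weil divisor $D$ that is Cartier on $X\setminus\{0\}$ but not at $0$. Then $X\cong\Sigma_{a,b}$ with $a,b\ge2$. Moreover, $T$ has a dense orbit in $X$, and the $ab$ matrix entries are eigenfunctions whose weights are distinct positive roots.
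\end{Prop}

\begin{proof}
We use induction on $n$.

\emph{Step 1. Removing the first row.} Let $c=v^{-1}(1)$. Write $Z=(Z',\xi)$, where $\xi=(\xi_1,\dots,\xi_{c-1})$ lists the free entries in the first row, and $Z'$ is obtained by deleting row $1$ and column $c$. Let $\varpi(Z)=Z'$.

Consider a northwest submatrix of $Z$. If it contains column $c$, its rank is one more than that of its part in $Z'$. If not, its rank exceeds that of its part in $Z'$ by $0$ or $1$, according as its first row does or does not lie in the span of its other rows. Hence the nonempty fibers of $\varpi$ on $X$ are linear spaces. Moreover,
\[
X':=\varpi(X)=X\cap\{\xi=0\}
\]
is irreducible and is defined by northwest rank conditions on $Z'$. So $X'$ is a slice $\cN_{v',w'}$ in $Fl_{n-1}$. If $X=X'$, we are done by induction. We cannot have $X'=\{0\}$, since $X$ would then be an affine space.

The group $\CC^*\subseteq T$ acting on the first row scales $\xi$ and fixes $Z'$. Let
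\[
P=(X\setminus X')/\CC^*\subseteq X'\times\PP^{c-2},\qquad f\colon P\to X'.
\]
The map $f$ is projective and surjective, and its fibers are linear spaces. The fiber $P_0=f^{-1}(0)$ is $T$-stable, so it is a coordinate subspace, with homogeneous coordinates $\xi_j$ for $j$ in some set $J$.

The variety $P$ has rational singularities, and the total space of $\cO_P(-1)$ maps projectively and birationally onto $X$. Taking $\CC^*$-invariants in its cohomology gives $f_*\cO_P=\cO_{X'}$ and $R^1f_*\cO_P=0$.

\emph{Step 2. The map $f$ is an isomorphism over $U'=X'\setminus\{0\}$.} Twist the linearization of the line bundle $\cL=\cO(D)|_{X\setminus\{0\}}$ so that $\CC^*$ acts trivially on its restriction $\cL'$ to the connected variety $U'$. An invariant local generator at a point of $U'$ generates $\cL$ along the whole fiber of $\varpi$. Hence $\cL\cong\varpi^*\cL'$ over $U'$. The restriction of $\cL$ to $X\setminus X'$ descends to a line bundle $\cM$ on $P$, with $\cM\cong f^*\cL'$ over $U'$.

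Suppose that $\cM$ has degree zero on $P_0$. By Lemma \ref{lem:descent}, it is trivial over a neighborhood of $0$. Over $U'$, a trivialization of $\cM$ comes from a trivialization of $\cL'$. So we obtain a trivialization of $\cL$ on a punctured neighborhood of $0$ in $X$. Then $D$ is Cartier at $0$, a contradiction.

Thus $\cM$ has nonzero degree on $P_0$. In particular, $k:=|J|\ge2$. A line in a fiber over $U'$ would have $\cM$-degree zero, and would specialize to a line in $P_0$ under the contracting cocharacter. So there is no such line. Hence $f$ is bijective over $U'$, and it is an isomorphism there because $X'$ is normal. Also $\dim X'=\dim P\ge k$.

We now regard $\cO_P(1)$ as a line bundle $\mathcal G$ on $U'$, generated by its eigensections $\xi_j$. The variety $X$ is the closure of the total space of $\mathcal G^{-1}$. If $\xi_j$ and $\xi_{j'}$ are nonzero and $j\ne j'$, then
\begin{equation}\label{eq:ratio}
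\text{the weight of $\xi_j/\xi_{j'}$ is the root $\varepsilon_{v(j')}-\varepsilon_{v(j)}$.}
\end{equation}
The zero divisor of a nonzero $\xi_j$ extends to a $T$-stable Weil divisor $D'$ on $X'$, which is Cartier on $U'$.

\emph{Step 3. Suppose that $D'$ is Cartier at $0$.} Then $\mathcal G$ is trivialized by an eigensection, and the $\xi_j$ become eigenfunctions $g_j\in\CC[X']$. They all vanish at $0$, as otherwise $P_0$ would be a point.

The set $\{\xi_j=0\text{ for all }j\in J\}\subseteq P$ is closed and $T$-stable and misses $P_0$, so it is empty. Thus the map $g=(g_j)_{j\in J}\colon X'\to\CC^k$ has $g^{-1}(0)=\{0\}$. It is therefore finite, and it is surjective because $\dim X'\ge k$.

The preimage of the $j$-th axis is a $T$-stable curve. Distinct positive roots are not proportional, so this curve contains a coordinate axis of the cell, of weight $\beta_j$, say. Then $g_j$ has weight $d_j\beta_j$ with $d_j\ge1$, and the $\beta_j$ are distinct. By \eqref{eq:ratio} and \eqref{eq:roots}, we get $d_j=1$ and $(\beta_j,\beta_{j'})=1$ for $j\ne j'$. The Gram matrix of the $\beta_j$ is thus nonsingular, and they are linearly independent.

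It follows that $T$ has a dense orbit in $\CC^k$, and hence in $X'$. The weight of any eigenfunction on $X'$ lies in the rational span of the $\beta_j$, and therefore in their integral span. So the eigenfunction is a scalar multiple of a Laurent monomial in the $g_j$, $j\in J$. Hence $g$ is birational as well as finite, and $X'\cong\CC^k$.

On $X$, the vector $(\xi_j)_{j\in J}$ is proportional to $(g_j)_{j\in J}$. Each remaining $g_l$ has the form $\sum_{j\in J}r_jg_j$ with $r_j\in\CC[X']$, so $\xi_l=\sum_{j\in J}r_j\xi_j$ on $X$. Therefore $X\cong\Sigma_{k,2}$, with columns $(g_j)_{j\in J}$ and $(\xi_j)_{j\in J}$.

\emph{Step 4. Suppose that $D'$ is not Cartier at $0$.} By induction $X'=\Sigma_{a,b}$, with entries $z_{il}=x_iy_l$. Its class group is $\ZZ$. After transposing if necessary, the sections of $\mathcal G$ are the polynomials in $x$ and $y$ with $\deg_x-\deg_y=m$, for some $m>0$. Since $T$ has a dense orbit, each $\xi_j$ is a scalar multiple of a monomial.

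Some $\xi_{j(i)}$ does not vanish on the punctured $z_{i1}$-axis. Up to a scalar, it equals $x_i^{m+r_i}y_1^{r_i}$ with $r_i\ge0$. For $i\ne i'$, the ratio $\xi_{j(i)}/\xi_{j(i')}$ is a scalar multiple of
\[
z_{i1}^{m+r_i}\big/z_{i'1}^{m+r_{i'}}.
\]
By \eqref{eq:ratio} and \eqref{eq:roots}, we get $m=1$ and $r_i=0$. So, up to scalars, $x_1,\dots,x_a$ occur among the $\xi_j$, and every other $\xi_j$ is one of them times a regular function on $X'$. Therefore $X\cong\Sigma_{a,b+1}$, with the rescaled $\xi_{j(i)}$ as the new column.

In Steps 3 and 4, the group $\CC^*$ scales the new column and fixes $X'$, so $T$ has a dense orbit in $X$. The weights of the new entries are distinct positive roots involving $\varepsilon_1$, and the weights of the old entries do not involve $\varepsilon_1$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{th:schubert}}
The open cell of $X_w$ is an affine space, so we may replace $D$ with a linearly equivalent $B^-$-stable divisor. Its non-Cartier locus is then a union of Schubert varieties. Let $X_v$ be an irreducible component of this locus. In the product decomposition near $vB$, the divisor $D$ is pulled back from a $T$-stable divisor on $\cN_{v,w}$ whose non-Cartier locus is $\{0\}$. By Proposition \ref{prop:segre}, $\cN_{v,w}\cong\Sigma_{a,b}$ with $a,b\ge2$. This cone is singular exactly at its vertex, so $X_v$ is a component of the singular locus.

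For $a,b\ge2$, the cone $\Sigma_{a,b}$ over $\PP^{a-1}\times\PP^{b-1}$ is not factorial at its vertex, and it is Gorenstein if and only if $a=b$. Taking $D$ to be a canonical divisor gives (1), since $X_w$ is Cohen--Macaulay. Letting $D$ vary gives (2).\qed

\subsection{Proof of Theorem \ref{th:counter}}
The $K$-orbit closures in $Fl_9$ are smoothly equivalent to the $B$-orbit closures in $GL_9/K$. The latter is the variety of involutions $\theta$ of signature $(5,4)$, with $E_\bullet$ the standard flag. Let $\rho(i,j)$ be the rank of the submatrix of $\theta$ in rows $>j$ and columns $\le i$, so that $\dim H_{(i,j)}=i-\rho(i,j)$.

Let $J_m$ be the $m\times m$ antidiagonal permutation matrix. The involution $J_4\oplus J_5$ has clan $\alpha$. The affine space
\[
S=\left\{\begin{pmatrix}J_4&0\\ \xi&J_5\end{pmatrix}:\ \xi J_4=-J_5\xi\right\}
\]
has dimension $10$, which is the codimension of the orbit. The tangent space to the orbit consists of matrices with zero lower left block, so $S$ is a transversal slice. The columns of $\xi$ are $\xi_1,\xi_2,-J_5\xi_2,-J_5\xi_1$, where $\xi_1,\xi_2\in\CC^5$ are arbitrary. We index their entries by $5,\dots,9$.

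Let $X\subseteq S$ be defined by $\rho(2,4)\le1$ and $\rho(4,7)\le1$. The first condition says that $\xi_1=u_1z$ and $\xi_2=u_2z$ for some $u\in\CC^2$ and $z\in\CC^5$. For $u\ne0$, the second says that $z_5z_8=z_6z_9$. So $X$ is the five-dimensional affine cone over the Segre embedding of $\PP^1\times Q$, where
\[
Q=\{z_5z_8=z_6z_9\}\subseteq\PP^4 .
\]
The clan $\gamma$ has the blocks $(1,9),(2,4),(3,7),(5,8),(6,+)$. It satisfies $\alpha\le\gamma$ and both rank conditions, and its orbit has codimension $e(\gamma,\gamma)=5$. Since $X$ is irreducible, it is the slice of $Y_\gamma$ along $Y^\circ_\alpha$.

Away from its vertex, $X$ is locally a hypersurface in a smooth variety, and hence Gorenstein. The canonical bundle $\cO(-2,-3)$ of $\PP^1\times Q$ is not a power of $\cO(1,1)$, so $X$ is not Gorenstein at its vertex. Finally, $Q$ has exactly one singular point, so the singular locus of $X$ is a plane through the vertex. This proves the theorem.\qed

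\end{document}
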